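\documentclass[twocolumn,aps,pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proofof}[1]{\noindent\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{When Is the Stability of a Fracture Process Only Apparent? The Exact Load Curve of a Localized Fiber Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the local load sharing fiber bundle model show an average load curve that rises while single samples are unstable. We solve the model in the limit of infinite size, throughout its localized phase and in any dimension above one. The distribution of the load, its upper bounding curve and its average are all given by the percolation probability of the lattice. This proves that the apparent stability exists, and yields a criterion for it in terms of the percolation exponent $\beta$. We also locate the localization transition exactly. On its other side the stability is real, and the strength stays positive even if the thresholds extend down to zero.
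\end{abstract}
\maketitle

\section{Introduction}

A loaded material is stable if further damage requires a higher load. In a disordered material the required load varies from one local failure to the next, and it is customary to average it over samples. Whether this average says anything about stability depends on fluctuations that can rarely be calculated.

The fiber bundle model \cite{p26,d45,hhp15} is a natural place to settle the question. With \textit{equal load sharing} (ELS) it is exactly solvable. With \textit{local load sharing} (LLS) \cite{hp78}, what is known in two and more dimensions comes from simulations. Sinha et al.\ \cite{skh15} found that narrow threshold distributions make the damage localize and grow like invasion percolation \cite{ww83}; see also Refs.\ \cite{b16,srh20}. They noticed that the average load can then increase although the ELS load decreases. Kjellstadli et al.\ \cite{part1} showed numerically that this is an \textit{apparent stability}: the upper bounding curve of the load keeps falling, while the fluctuations gather closer to it. They attributed the shift to a single hole filling the lattice at a damage near the percolation threshold $p_c$. A sequel \cite{part2} found numerically that a broad threshold distribution gives a nonzero limiting strength.

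In this paper we replace these observations by formulas and proofs. Theorem \ref{thm1} gives the limiting distribution of the load at every damage in the localized phase. Corollaries \ref{cor1} and \ref{cor2} derive the apparent stability from it. They show that the rise of the average can begin at arbitrarily small damage, far below $p_c$. Theorem \ref{thm2} shows that the localization condition of Theorem \ref{thm1} is sharp, and that it separates bundles which fail at once from bundles which are really stable.

We build on two results about invasion percolation. Chayes, Chayes and Newman \cite{ccn85} obtained its surface to volume ratio $(1-p_c)/p_c$, and our Lemma \ref{lem3} adapts their counting of lattice animals. Corsini, G\"undlach and van der Hofstad \cite{cgh25} showed that bond invasion of a finite fraction of a graph follows the giant percolation cluster. Both results concern one cluster that grows by definition. In a fiber bundle, holes also nucleate, stall and merge, and most of our work goes into controlling these events.

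\section{The Fiber Bundle Model}

We place $N=L^D$ fibers with unit spring constant on a periodic lattice with coordination number $z$. The lattice is hypercubic with $D\geq2$, or triangular (a square lattice with one set of diagonals). The thresholds are independent with cumulative probability $P$. We write them as $t_i=Q(u_i)$, where $Q=P^{-1}$ and the \textit{labels} $u_i$ are uniform on $[0,1)$. We assume that $Q$ is continuous and strictly increasing. The lower cut-off is $t_0=Q(0)\geq0$.

All limits are for $N\to\infty$ and in probability. A \textit{typical} event is one whose probability tends to one.

\subsection{Equal Load Sharing}

When a fraction $p$ of an ELS bundle has failed, the force per fiber needed to continue is \cite{hhp15}
\begin{equation}
s(p)=(1-p)\,Q(p).
\end{equation}
We will also need the mean threshold of the weakest fraction $p$ of the fibers,
\begin{equation}
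m(p)=\frac1p\int_0^pQ(u)\,\dd u .
\end{equation}

\subsection{Local Load Sharing}

A \textit{hole} $H$ is a connected cluster of $h$ broken fibers. Its \textit{perimeter} $\partial H$ consists of its $b$ intact neighbors. Under a force per fiber $\sigma$, an intact fiber $i$ carries \cite{skh15,part1}
\begin{equation}
f_i=\sigma\Big(1+\sum_j\frac{h_j}{b_j}\Big),
\label{force}
\end{equation}
where the sum is over the holes adjacent to $i$. Fibers break one at a time, each time the one with the smallest effective threshold $t_i\sigma/f_i$. This smallest value is the load $\sigma_k$ of step $k$. We write $B_k$ for the broken set after $k$ steps. The damage is $d=k/N$, and the strength is $\sigma_c=\max_k\sigma_k$.

We call a step a \textit{nucleation}, a \textit{regular step} or a \textit{merger} if the breaking fiber touches no hole, one hole or several holes. For any connected set with $h$ sites and $b$ perimeter sites, let $\rho=h/(h+b)$. Three facts follow directly from the rules.

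(R1) In a regular step, the breaking fiber is the weakest one on the perimeter of its hole, since the others there carry at least as much force.

(R2) The next load is at most $t_i$ for every intact $i$. It is at most $t_i[1-\rho(H)]$ for $i\in\partial H$, with equality if $i$ breaks in a regular step. In particular $\sigma_k\leq t_{(k)}$, the $k$th smallest threshold.

(R3) A nucleation occurs at a load equal to the threshold of the fiber, hence at least $t_0$. There are never more mergers than nucleations.

\subsection{Site Percolation}

A site is \textit{$p$-open} if $u_i\leq p$. Let $\theta(p)$ be the probability that a site of the infinite lattice lies in an infinite $p$-open cluster. We denote that cluster by $G_p$. On the periodic lattice, $G_p$ is the largest cluster. We use three standard results.

(P1) For $q<p_c$, the size of the $q$-open cluster of a site has an exponentially decaying tail \cite{ab87,k82}.

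(P2) For $p>p_c$, the infinite cluster is unique and $\theta$ is continuous \cite{bk89,g99}.

(P3) For $p>p_c$, with probability tending to one as $n\to\infty$, a cube of side $n$ contains exactly one open cluster of diameter at least $n/10$. It touches all faces, and its density tends to $\theta(p)$ \cite{gm90,pp96,k82}.

By (P3), $G_p$ on the periodic lattice agrees with the set of sites in clusters of size at least $R$, up to a fraction of sites that vanishes as $R\to\infty$. The latter set is determined locally, so the law of large numbers applies. Hence any local pattern of labels and of membership in finitely many $G_p$, $p>p_c$, occurs with a frequency that tends to its probability on the infinite lattice. We call this the \textit{local law}. Also, $G_p\subset G_{p'}$ typically for $p_c<p<p'$.

A site lies in $G_p\cup\partial G_p$ exactly when one of its neighbors is connected to infinity without it. This event is independent of the label of the site, and has probability
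\begin{equation}
\psi(p)=\theta(p)/p .
\end{equation}
Thus $\psi$ is nondecreasing, $0<\psi<1$ on $(p_c,1)$, and for continuous $g$
\begin{equation}
\frac1N\sum_{i\in G_p\cup\partial G_p}g(u_i)\to\psi(p)\int_0^1g(u)\,\dd u .
\label{labels}
\end{equation}
The same holds if $g$ is cut off at given labels. The sites of $G_p$ are those in the sum with $u_i\leq p$.

\section{Determining Stability}

Following Ref.\ \cite{part1}, we call a sample locally unstable where the upper bounding curve of its load decreases. Our main result gives this curve and the fluctuations beneath it.

\begin{theorem}\label{thm1}
Suppose that
\begin{equation}
s(p)<t_0\quad\text{for all }p\in[p_c,1).
\label{loc}
\end{equation}
Let $p_c<p_1<p_2<1$, and let $W$ be the window of steps $\theta(p_1)N<k\leq\theta(p_2)N$.

(i) The number of nucleations up to any fixed damage $d<1$ is bounded in probability. If the thresholds have a finite mean, $\sigma_c\to t_0$.

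(ii) $\max_{k\in W}\sigma_k\to\max_{p_1\leq p\leq p_2}s(p)$.

(iii) For every continuous function $\phi$,
\begin{align}
\frac1N\sum_{k\in W}&\phi(\sigma_k)\to\int_{p_1}^{p_2}\phi\big(s(p)\big)\,\psi(p)\,\dd p\nonumber\\
&+\int_{p_1}^{p_2}\!\int_0^p\phi\big((1-p)Q(u)\big)\,\dd u\,\dd\psi(p).
\label{law}
\end{align}
For $\phi(\sigma)=\sigma$ the sample average converges as well, and the limit is $\int_{p_1}^{p_2}(1-p)\,\dd[\theta(p)m(p)]$.
\end{theorem}

The windows cover all damages in $(\theta(p_c),1)$. It is known that $\theta(p_c)=0$ in two dimensions \cite{r81,k82}, and a proof for the cubic lattice has recently been announced \cite{o26}. The theorem does not rely on this.

Where $\theta$ is continuously differentiable, we may shrink the window to a point. Define $p$ and $\omega$ by
\begin{equation}
d=\theta(p),\qquad\omega=\frac{\theta(p)}{p\,\theta'(p)} .
\end{equation}
A fraction $\omega$ of the loads then lie on the upper bounding curve. The rest are distributed as $(1-p)Q(u)$, with $u$ uniform on $[0,p]$. The bounding curve and the average are
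\begin{align}
\sigma_{\max}(d)&=s(p),\label{envelope}\\
\langle\sigma\rangle(d)&=(1-p)\big[\omega\,Q(p)+(1-\omega)\,m(p)\big].\label{mean}
\end{align}
So the LLS bounding curve is the part of the ELS curve beyond $p_c$, stretched over the damage axis. The weight $\omega$ depends only on the lattice, and it quantifies the shifting bias seen in Ref.\ \cite{part1}.

The rest of this section proves Theorem \ref{thm1}.

\subsection{Confinement of the Damage}

We first show that the broken set follows $G_p$ as long as nucleations are rare. This holds for every threshold distribution. Paths are always self-avoiding.

\begin{lemma}\label{lem1}
For $p>p_c$ there are levels $p=a_0<a_1<\dots<a_n=1$ such that, almost surely on the infinite lattice, every infinite $a_{j+1}$-open path meets $G_{a_j}$.
\end{lemma}

\proofof{Proof} We use a standard block argument. Fix $a\in[p,1]$ and consider the overlapping blocks $\ell x+[-\ell,\ell]^D$, $x\in\mathbb Z^D$. A block is good if it has the unique large cluster of (P3) at level $a$ and contains no label in $(a-\epsilon,a+\epsilon]$. Choosing $\ell$ large and then $\epsilon$ small makes this as likely as we wish. The large clusters of neighboring good blocks are connected.

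The states of the blocks have a finite range of dependence. By Ref.\ \cite{lss97} and the Peierls argument, the good blocks have an infinite cluster that encloses every finite set. The large clusters in these blocks belong to $G_{a-\epsilon}$. An infinite $(a+\epsilon)$-open path must pass within $\ell/2$ of the center of such a block and then leave the block. It therefore joins the large cluster and meets $G_{a-\epsilon}$.

Finitely many of the intervals $(a-\epsilon,a+\epsilon)$ cover $[p,1]$. Choose the levels so that any two consecutive ones lie in a common interval. \done

Let $T_p$ be the first $k$ for which $G_p\subset B_k$.

\begin{lemma}\label{lem2}
For $p>p_c$ and $\epsilon>0$ there is a $\delta>0$ such that the following is typical. If $k\leq T_p$ and the first $k$ steps include at most $\delta N$ nucleations, then $|B_k\setminus G_p|\leq\epsilon N$.
\end{lemma}

\proofof{Proof} Take the levels of Lemma \ref{lem1}. Call a path \textit{admissible} if it starts outside $G_p$ and, for each $j$, never visits $G_{a_j}$ after visiting a site with label above $a_j$.

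The infinite lattice has no infinite admissible path. Indeed, let $j$ be the smallest index for which such a path is $a_j$-open. If $j=0$, the path starts in $G_p$. If $j>0$, its tail avoids $G_{a_{j-1}}$, contrary to Lemma \ref{lem1}. By K\"onig's lemma, the probability $\xi_M$ that an admissible path of $M$ steps starts at a given site tends to zero as $M\to\infty$.

Now take $y\in B_k\setminus G_p$. Move from $y$ to a neighbor that broke earlier, and repeat until reaching a fiber that broke in a nucleation or a merger. This path is admissible. Suppose instead that a site $y'$ on it with label above $a_j$ is followed by a site of $G_{a_j}$. Then $y'$ broke in a regular step, next to a hole that contained the rest of the path. By (R1), this hole had no $a_j$-open perimeter site, so it contained all of $G_{a_j}\supset G_p$. This contradicts $k\leq T_p$.

Hence $y$ either starts an admissible path of $M$ steps, or lies within distance $M$ of one of at most $2\delta N$ nucleations and mergers. The local law gives
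\begin{equation*}
|B_k\setminus G_p|/N\leq\xi_M+2\delta(2M+1)^D+o(1).
\end{equation*}
Choose $M$ large and then $\delta$ small. \done

Let $p_c<p<p'$ and $T_p\leq k\leq T_{p'}$, and suppose that $|B_k\setminus G_{p'}|\leq\epsilon N$. The hole $H$ that contains $G_p$ has $H\cup\partial H\supset G_p\cup\partial G_p$, and at most $\epsilon N$ of its sites lie outside $G_{p'}$. Up to terms that vanish with $1/N$,
\begin{equation}
\frac{\theta(p)}{\psi(p')+(z+1)\epsilon}\leq\rho(H)\leq\frac{\theta(p')+\epsilon}{\psi(p)} .
\label{ratio}
\end{equation}
Both bounds approach $p$ as $p'\to p$ and $\epsilon\to0$. The perimeter of a large hole thus carries the force $\sigma/(1-p)$, as in an ELS bundle with damage $p$.

\subsection{The Shape of a Growing Hole}

For smaller holes we need a separate bound on $\rho$.

\begin{lemma}\label{lem3}
Let $0<r<p_c$, and let $a>p_c$ be close enough to $p_c$. There are numbers $\eta_M\to0$ such that the following holds for any cube $\Lambda$ in the infinite lattice, or any single site $\Lambda$ in a large periodic lattice. Let $H$ be any set of $h\geq M$ sites built from $\Lambda$ by adding perimeter sites one at a time. Suppose that, with at most $\sqrt h$ exceptions, each added site is $a$-open and the weakest on the current perimeter. Then $\rho(H)\geq r$, except on an event of probability at most $\eta_M$ that depends only on the labels outside $\Lambda$.
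\end{lemma}

\proofof{Proof} Write $a=p_c+w$ and $q=p_c-w$. A \textit{misfit} is a site of $H\setminus\Lambda$ that is not $a$-open, or a site of $\partial H$ that is $q$-open. We show that $H$ has few misfits, and then that sets with few misfits have $\rho\geq r$.

Let $y$ be the last non-exceptional addition that is not $q$-open. Just before it, the perimeter had no $q$-open site. A $q$-open site on a later perimeter must therefore touch $y$, an exceptional site, or a $q$-open site added after $y$. By induction, it is joined by a $q$-open path outside $\Lambda$ to a neighbor of $y$ or of an exceptional site. If there is no such $y$, the same holds with $\Lambda$ in its place.

By (P1) and a union bound, with probability tending to one as $M\to\infty$, the following holds for all $h\geq M$: every $q$-open cluster in the complement of $\Lambda$ that comes within distance $h$ of a fixed site of $\Lambda$ has at most $\ln^2h$ sites. The number of misfits is then at most
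\begin{equation*}
\sqrt h+\big(|\partial\Lambda|+z\sqrt h+z\big)\ln^2h .
\end{equation*}
This is $o(h)$, because $|\partial\Lambda|=O(h^{1-1/D})$.

Next consider all connected sets $H\supset\Lambda$ with $h'$ sites outside $\Lambda$ and $b$ perimeter sites, and put $n=h'+b$. There are at most $r^{-h'}(1-r)^{-b}$ of them. The reason is that each one is the cluster of $\Lambda$ with probability $r^{h'}(1-r)^b$ in percolation with parameter $r$. For a given set, apply Markov's inequality to $w$ raised to the number of misfits. The probability of at most $\epsilon h$ misfits is at most
\begin{equation*}
w^{-\epsilon h}(p_c+2w)^{h'}(1-p_c+2w)^b .
\end{equation*}
If $\rho(H)<r$, then $h'<rn$ and $h<rn/(1-r)$. The first inequality implies
\begin{equation*}
\Big(\frac{p_c}{r}\Big)^{h'}\Big(\frac{1-p_c}{1-r}\Big)^b\leq e^{-In},
\end{equation*}
where $I=r\ln\frac r{p_c}+(1-r)\ln\frac{1-r}{1-p_c}>0$. For small $w$, and then small $\epsilon$, the expected number of sets with $\rho<r$ and at most $\epsilon h$ misfits is therefore at most $e^{-In/2}$. Summing over $h'\leq n$ and $n>(1-r)M/r$ gives a bound that vanishes as $M\to\infty$. \done

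\subsection{Localization}

We now prove part (i). By Eq.\ (\ref{loc}) we have $t_0>0$, and we can fix $r<p_c<a$ as in Lemma \ref{lem3} with
\begin{equation}
(1-r)\,Q(a)<t_0 .
\label{ra}
\end{equation}
The \textit{invasion} from $x$ starts with the set $\{x\}$ and repeatedly adds the weakest perimeter site $y$. Its load is $t_y(1-\rho)$, and it \textit{stalls} when this load is at least $t_0$. None of this depends on $u_x$. We need two properties of invasion on the infinite lattice.

First, it meets $G_a$ almost surely (cf.\ Ref.\ \cite{ccn85}). Take the levels of Lemma \ref{lem1} with $a_0=a$, and let $j$ be the smallest index such that the invasion meets $G_{a_j}$. From then on it adds only $a_j$-open sites, so it contains an infinite $a_j$-open path. Lemma \ref{lem1} forces $j=0$.

Second, it never stalls with some probability $\gamma>0$. Choose $v\in(0,p_c)$ with $Q(v)\,z/(z+1)<t_0$. For a large cube $\Lambda\ni x$, with probability at least $1/3$, the conclusion of Lemma \ref{lem3} holds with $M=|\Lambda|$ and an infinite $a$-open path outside $\Lambda$ starts on $\partial\Lambda$. Independently, all of $\Lambda$ is $v$-open with positive probability. If all this happens, every invaded site is $a$-open. Since $\rho\geq1/(z+1)$ for every set, the invasion cannot stall before it has exhausted the finite $v$-open cluster of $x$. From that point it coincides with the invasion started from $\Lambda$. Lemma \ref{lem3} and Eq.\ (\ref{ra}) then keep its load below $t_0$.

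Return to the periodic lattice, and call the fibers with $u_x\leq\lambda/N$ \textit{seeds}. Given $\epsilon>0$, we choose $\lambda$, then $K$ and $M_0$, and then $M\geq M_0^2$. We do so in such a way that, for large $N$, each of the following fails with probability at most $\epsilon$.

(S1) There are at most $K$ seeds, and their mutual distances exceed $\sqrt L$.

(S2) The invasion from some seed does not stall in its first $M$ steps. No invasion from a seed has a load in $[t_0,Q(\lambda/N)]$ during these steps.

(S3) The invasion from every seed meets $G_a$ within $M_0$ steps.

(S4) The conclusion of Lemma \ref{lem3} holds for every seed.

For (S1) and (S2), note that the number of seeds becomes Poisson with mean $\lambda$, their positions are uniform, and their finite neighborhoods become independent. So the probability that all of them stall is at most $e^{-\lambda\gamma}+o(1)$. The loads have no atom at $t_0$, which gives the second half of (S2). For (S3), the event for a site $x$ depends on $u_x$ only through whether $u_x\leq a$. Its failure for some seed thus has probability at most $\lambda/a$ times that for a fixed site, which is small by the local law. Finally, (S4) fails with probability at most $\lambda\eta_M$.

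Assume (S1)--(S4). The weakest seed breaks first, and its hole grows by invasion. If it stalls, the next seed breaks, and so on. Eventually one hole $H$ completes $M$ steps. Fewer than $K$ stalled holes remain, each with at most $M$ sites. As long as only fibers on $\partial H$ break, every fiber outside $\partial H$ keeps an effective threshold of at least $t_0$. It therefore suffices to show that $\partial H$ always has a fiber with an effective threshold below $t_0$. We do this by induction on the steps.

Before $T_a$, the hole meets $G_a$ without containing it, so $\partial H$ has an $a$-open site. By (R1), all regular steps after the first $M_0$ add a weakest site that is $a$-open. Mergers add at most $K(M+1)$ further sites, and only once $h\geq\sqrt L-M$. So there are at most $\sqrt h$ exceptions, and $\rho(H)\geq r$ by (S4). By (R2) and Eq.\ (\ref{ra}), the next load is below $t_0$.

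After $T_a$, fix $p^*<1$ and divide $[a,p^*]$ into short intervals $[p,p']$. For $T_p\leq k<T_{p'}$, the perimeter has a $p'$-open site. There have been at most $K$ nucleations, so Lemma \ref{lem2} and Eq.\ (\ref{ratio}) apply with any small error. They give
\begin{equation}
\sigma_{k+1}\leq Q(p')\Big[1-\frac{\theta(p)}{\psi(p')}\Big]+o(1).
\label{upper}
\end{equation}
By Eq.\ (\ref{loc}) and uniform continuity, this is below $t_0$ when the intervals are short enough.

Hence there are at most $K$ nucleations up to $T_{p^*}\geq|G_{p^*}|$, and $\theta(p^*)$ can be taken arbitrarily close to one. Up to that step, all loads are at most $Q(\lambda/N)\to t_0$. The forces in Eq.\ (\ref{force}) add up to $N\sigma$, so any later load is at most $N^{-1}\sum t_i$, summed over the intact fibers. For thresholds with a finite mean, this is small when $p^*$ is close to one. Since $\sigma_1\geq t_0$, we get $\sigma_c\to t_0$. \done

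\subsection{The Load Curve}

By part (i) and Lemma \ref{lem2}, $B_{T_p}$ differs from $G_p$ in $o(N)$ sites for each $p\in(p_c,1)$. In particular $T_p/N\to\theta(p)$.

Divide $[p_1,p_2]$ into short intervals $[p,p']$. Up to $o(N)$ sites, the fibers that break between $T_p$ and $T_{p'}$ are those of $G_{p'}\setminus G_p$. All but a bounded number break in regular steps of $H$. By (R2) and Eq.\ (\ref{ratio}), their loads are $(1-p)Q(u_i)$, up to an error that vanishes with $p'-p$. Put $g(u)=\phi((1-p)Q(u))$. Equation (\ref{labels}) gives
\begin{align*}
\frac1N\sum_{i\in G_{p'}\setminus G_p}g(u_i)\to{}&\psi(p')\int_p^{p'}g\,\dd u\\
&+[\psi(p')-\psi(p)]\int_0^pg\,\dd u .
\end{align*}
Adding the intervals and refining the division yields Eq.\ (\ref{law}).

The upper bound in part (ii) follows from Eq.\ (\ref{upper}), applied to a slightly larger window. For the lower bound, take $\phi\geq0$ concentrated around the maximum of $s$. The first term of Eq.\ (\ref{law}) is then positive, so such loads do occur.

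Finally, Eq.\ (\ref{loc}) implies $Q(u)\leq C/(1-u)$ for some constant $C$. With $\sigma_k\leq t_{(k)}$, the beta distribution of the $k$th smallest label gives
\begin{equation}
\langle\sigma_k^2\rangle\leq\frac{C^2N(N-1)}{(N-k)(N-k-1)} .
\label{moment}
\end{equation}
The loads are thus uniformly integrable at damages bounded away from one, and their sample averages converge. \done

\section{Apparent Stability}

Suppose that $s$ is strictly decreasing, so that the ELS bundle is unstable throughout. Then Eq.\ (\ref{loc}) holds, and by Eq.\ (\ref{envelope}) the LLS bounding curve is strictly decreasing too. Single samples are locally unstable at every damage covered by Theorem \ref{thm1}. We say that there is \textit{apparent stability} if the limiting average load is nevertheless higher in some window than in an earlier one.

In Eq.\ (\ref{mean}), two effects compete. The factor $1-p$ decreases, while a growing $\omega$ moves the average from $m(p)$ up to $Q(p)$. Near zero damage the outcome is decided by the number
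\begin{equation}
\Gamma=\frac{1-p_c}{p_c}\Big[\frac{Q(p_c)}{m(p_c)}-1\Big].
\end{equation}

\begin{corollary}\label{cor1}
Let $s$ be strictly decreasing, and let $\theta(p)=(p-p_c)^{\beta+o(1)}$ as $p\downarrow p_c$, with $\beta>0$. If
\begin{equation}
\Gamma>\frac{\beta}{1+\beta},
\label{criterion}
\end{equation}
there is apparent stability within every damage interval $(0,d)$.
\end{corollary}

\proofof{Proof} Let $\bar\sigma(d)$ be the limiting average load over $(0,d)$. By Eq.\ (\ref{moment}), we may let $p_1\downarrow p_c$ in Theorem \ref{thm1}. Integration by parts gives
\begin{equation*}
\bar\sigma(\theta(p))=(1-p)m(p)+\frac1{\theta(p)}\int_{p_c}^p\theta m\,\dd p' .
\end{equation*}
Hence $\bar\sigma(0^+)=(1-p_c)m(p_c)$. Put $x=p-p_c$, $\Theta=\int_{p_c}^p\theta\,\dd p'$ and $J=\Theta/(x\theta)\leq1$. Since $m'=(Q-m)/p$,
\begin{equation}
\bar\sigma(\theta(p))-\bar\sigma(0^+)=m(p_c)\,x\,[\Gamma-1+J+o(1)].
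\label{expansion}
\end{equation}
Choose $\beta'>\beta$ for which Eq.\ (\ref{criterion}) still holds. We have $1/J=\dd\ln\Theta/\dd\ln x$. If $J\leq1/(1+\beta')$ for all small $x$, then $\Theta=O(x^{1+\beta'})$, contrary to the assumption on $\theta$. So Eq.\ (\ref{expansion}) is positive for arbitrarily small $x$. For such an $x$ and small enough $d'$, the average over $(d',\theta(p))$ exceeds the average over $(0,d')$. \done

For a pure power law $\theta\simeq A(p-p_c)^\beta$ we have $J\to1/(1+\beta)$, and Eq.\ (\ref{expansion}) becomes
\begin{equation}
\bar\sigma(d)-\bar\sigma(0^+)=m(p_c)\Big[\Gamma-\frac\beta{1+\beta}+o(1)\Big]\Big(\frac dA\Big)^{1/\beta}.
\label{onset}
\end{equation}
The criterion is then sharp: if the inequality is reversed, the average initially falls.

The damage $d=p_c$ plays no special role in any of these formulas. The percolation transition takes place at $d=0$. In two dimensions, however, $1/\beta=36/5$, so the rise is extremely flat at first. This suggests why simulations \cite{part1} detect it only at a sizable damage.

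\subsection{The Effect of the Lattice}

The main example of Ref.\ \cite{part1} is $P(t)=1-e^{1-t}$ for $t\geq1$. It has $s'(p)=\ln(1-p)<0$ and
\begin{equation*}
Q(p)=1-\ln(1-p),\quad m(p)=2+\frac{1-p}{p}\ln(1-p).
\end{equation*}
On the triangular lattice, $p_c=1/2$ and $\beta=5/36$ are theorems \cite{k82,sw01}, and
\begin{equation}
\Gamma=\frac{2\ln2-1}{2-\ln2}>\frac5{41}=\frac\beta{1+\beta}.
\end{equation}
The apparent stability of this example is therefore proved on that lattice. Table \ref{tab} shows that the criterion is also met in the other three cases listed, given the accepted values of $p_c$ and $\beta$. On the square lattice, the average starts at $0.563$ and the bounding curve at $0.773$.

\begin{table}
\caption{The criterion (\ref{criterion}) for $P(t)=1-e^{1-t}$. The first row is rigorous. The others use values of $p_c$ and $\beta$ from Ref.\ \cite{sa94}.}
\label{tab}
\begin{ruledtabular}
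\begin{tabular}{lcccc}
Lattice & $p_c$ & $\beta$ & $\Gamma$ & $\beta/(1+\beta)$\\ \hline
Triangular & 1/2 & 5/36 & 0.30 & 0.12\\
Square & 0.5927 & 5/36 & 0.26 & 0.12\\
Cubic & 0.3116 & 0.41 & 0.37 & 0.29\\
4D hypercubic & 0.197 & 0.64 & 0.42 & 0.39
\end{tabular}
\end{ruledtabular}
\end{table}

For thresholds uniform on $[1/2,1)$, we find $s(p)=(1-p^2)/2$ and $\Gamma=(1-p_c)/(2+p_c)$. This is $1/5$ on the triangular lattice and $0.157$ on the square lattice, and both values exceed $5/41$. Reference \cite{part1} saw no rise for this distribution on a square lattice with $N=128^2$. With $\beta=5/36$, Corollary \ref{cor1} implies that a rise appears in large enough systems.

The effect can also be established without any critical exponent.

\begin{corollary}\label{cor2}
On each of our lattices, the distribution $P(t)=1-t^{-\alpha}$, $t\geq1$, gives apparent stability for all $\alpha>1$ close enough to one.
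\end{corollary}

\proofof{Proof} Here $s(p)=(1-p)^{1-1/\alpha}$ is strictly decreasing. As $\alpha\downarrow1$, the average load in a window tends, by Eq.\ (\ref{law}), to
\begin{equation*}
1-\frac{1}{\theta(p_2)-\theta(p_1)}\int_{p_1}^{p_2}p\,[1-(1-p)m(p)]\,\dd\psi(p),
\end{equation*}
with $m$ taken at $\alpha=1$. The bracket lies strictly between zero and one. Since $\psi<1$ and $\psi(p)\to1$ as $p\to1$, there is a window where this expression is below one. In the later window $p_1=1-2x$, $p_2=1-x$, it differs from one by at most $[1-\psi(p_1)]/[x\psi(p_1)]$. This vanishes as $x\to0$, because the Peierls bound gives $1-\psi(p_1)=O(x^2)$. \done

\subsection{Globally Stable Systems}

When Eq.\ (\ref{loc}) is violated, both conclusions of Theorem \ref{thm1}(i) are reversed.

\begin{theorem}\label{thm2}
Suppose that $s(p)>t_0$ for some $p\in[p_c,1)$. Then there are $\delta>0$ and $d<1$ such that, typically, at least $\lfloor\delta N\rfloor$ holes nucleate before the damage reaches $d$. Moreover, $\sigma_c\geq Q(\delta)-o(1)$, where $Q(\delta)>t_0$.
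\end{theorem}

\proofof{Proof} By continuity we may take $p>p_c$. Choose $p'\in(p,1)$, $v\in(0,p)$ and $\epsilon>0$ such that
\begin{equation}
Q(p)\Big[1-\frac{\theta(p')+\epsilon}{\psi(p)}\Big]>Q(v).
\label{choice}
\end{equation}
Decrease $\epsilon$ until $2\epsilon$ is smaller than each of $(p'-p)\psi(p)$, $v[1-\psi(p')]$ and $1-\theta(p')$. Take $\delta\leq\epsilon$ such that Lemma \ref{lem2} holds at both $p$ and $p'$.

Suppose that there are at most $\delta N$ nucleations up to $T_{p'}$. By Eq.\ (\ref{labels}), the set $\partial G_p$ contains $(p'-p)\psi(p)N+o(N)$ fibers with labels in $(p,p']$. They belong to $G_{p'}$, so all of them break by $T_{p'}$. At most $\epsilon N$ break by $T_p$, and at most $\delta N$ break in mergers. So one of them breaks in a regular step of the hole that contains $G_p$. By (R2) and Eqs.\ (\ref{ratio}) and (\ref{choice}), its load exceeds $Q(v)$.

However, $v[1-\psi(p')]N+o(N)$ fibers with labels below $v$ lie outside $G_{p'}$, and at most $\epsilon N$ of them are broken. One of them is intact, so the load cannot exceed $Q(v)$. This is a contradiction.

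The number of nucleations therefore reaches $\lfloor\delta N\rfloor$ by step $T_{p'}$. By Lemma \ref{lem2}, the damage at that moment is at most $\theta(p')+\epsilon+o(1)<1$. The strongest of the nucleating fibers required a load of at least $t_{(\lfloor\delta N\rfloor)}\to Q(\delta)$. \done

Since $\sigma_k\leq t_{(k)}$, the load $Q(\delta)$ cannot be approached before the damage approaches $\delta$. Single samples thus survive a finite increase of the load over a finite range of damage, and this stability is real. If $t_0=0$, the hypothesis of Theorem \ref{thm2} always holds. The strength is then bounded away from zero in every dimension $D\geq2$, whereas it vanishes in one dimension \cite{hhp15}. This proves the positivity found numerically in Ref.\ \cite{part2}.

Together, the two theorems locate the localization transition. For $P(t)=1-e^{t_0-t}$ and for the uniform distribution on $[t_0,1)$, the process is localized when $t_0$ exceeds, respectively,
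\begin{equation}
t_0^*=-\frac{1-p_c}{p_c}\ln(1-p_c),\qquad t_0^*=\frac{1-p_c}{2-p_c},
\end{equation}
and it is not localized below these values. They are $\ln2$ and $1/3$ on the triangular lattice, and $0.617$ and $0.289$ on the square lattice. Sinha et al.\ \cite{skh15} observed localization for the first distribution at $t_0=0.7$ but not at $t_0=0$, which is consistent with this.

\section{Implications for Other Models}

Lemma \ref{lem2} uses only property (R1) and the count of mergers. It therefore holds for any fracture rule in which a single hole advances through its weakest neighbor. The factor $1-p$ in the load is more specific, since it requires the force to be shared evenly over the perimeter. Our proofs do not cover rules with a longer range, such as those of Refs.\ \cite{hmkh02,bhs02}, or rules that depend on the breaking history.

Within the LLS model, we have not obtained the load curve or the value of $\sigma_c$ in the phase described by Theorem \ref{thm2}. That phase includes the uniform distribution on $[0,1)$, the last example of Ref.\ \cite{part1}. The borderline between the two theorems is also left open.

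\section{Conclusion}

In the localized phase, the load curve of the LLS fiber bundle is determined exactly by the threshold distribution and the percolation probability. Its bounding curve is a stretched piece of the ELS curve. Its average contains an additional weight $\omega$, whose growth produces the apparent stability. Real stability is decided by whether the ELS curve exceeds the lower cut-off somewhere beyond $p_c$. Hence, for thresholds with a finite mean, local stress enhancement cannot stabilize a large bundle that is unstable from the start under equal load sharing, even when the average load suggests that it does.

\begin{thebibliography}{99}
\bibitem{p26} F. T. Peirce, J. Text. Inst. \textbf{17}, T355 (1926).
\bibitem{d45} H. E. Daniels, Proc. R. Soc. A \textbf{183}, 405 (1945).
\bibitem{hhp15} A. Hansen, P. C. Hemmer and S. Pradhan, \textit{The Fiber Bundle Model} (Wiley-VCH, 2015).
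\bibitem{hp78} D. G. Harlow and S. L. Phoenix, J. Compos. Mater. \textbf{12}, 195 (1978).
\bibitem{skh15} S. Sinha, J. T. Kjellstadli and A. Hansen, Phys. Rev. E \textbf{92}, 020401 (2015).
\bibitem{ww83} D. Wilkinson and J. F. Willemsen, J. Phys. A \textbf{16}, 3365 (1983).
\bibitem{b16} E. Bering, Master's thesis, NTNU (2016).
\bibitem{srh20} S. Sinha, S. Roy and A. Hansen, arXiv:2005.11620.
\bibitem{part1} J. T. Kjellstadli, E. Bering, M. Hendrick, S. Pradhan and A. Hansen, Front. Phys. \textbf{7}, 105 (2019); arXiv:1802.02506.
\bibitem{part2} J. T. Kjellstadli, E. Bering, S. Pradhan and A. Hansen, arXiv:1904.11774.
\bibitem{ccn85} J. T. Chayes, L. Chayes and C. M. Newman, Commun. Math. Phys. \textbf{101}, 383 (1985).
\bibitem{cgh25} B. Corsini, R. G\"undlach and R. van der Hofstad, arXiv:2507.04867.
\bibitem{ab87} M. Aizenman and D. J. Barsky, Commun. Math. Phys. \textbf{108}, 489 (1987).
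\bibitem{k82} H. Kesten, \textit{Percolation Theory for Mathematicians} (Birkh\"auser, 1982).
\bibitem{bk89} R. M. Burton and M. Keane, Commun. Math. Phys. \textbf{121}, 501 (1989).
\bibitem{g99} G. Grimmett, \textit{Percolation}, 2nd ed. (Springer, 1999).
\bibitem{gm90} G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. A \textbf{430}, 439 (1990).
\bibitem{pp96} M. D. Penrose and A. Pisztora, Adv. Appl. Probab. \textbf{28}, 29 (1996).
\bibitem{r81} L. Russo, Z. Wahrsch. Verw. Gebiete \textbf{56}, 229 (1981).
\bibitem{o26} OpenAI, \textit{Critical bond and site percolation on the cubic lattice}, preprint (2026), github.com/openai/math.
\bibitem{lss97} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. \textbf{25}, 71 (1997).
\bibitem{sw01} S. Smirnov and W. Werner, Math. Res. Lett. \textbf{8}, 729 (2001).
\bibitem{sa94} D. Stauffer and A. Aharony, \textit{Introduction to Percolation Theory} (Taylor and Francis, 1994).
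\bibitem{hmkh02} R. C. Hidalgo, Y. Moreno, F. Kun and H. J. Herrmann, Phys. Rev. E \textbf{65}, 046148 (2002).
\bibitem{bhs02} G. G. Batrouni, A. Hansen and J. Schmittbuhl, Phys. Rev. E \textbf{65}, 036126 (2002).
\end{thebibliography}
\end{document}
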